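\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fac}[thm]{Fact}
\newtheorem{con}[thm]{Construction}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{que}[thm]{Question}
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\prp}{\mathbb{PR}}
\newcommand{\Ep}{\mathbb{E}_{\mathrm{poly}}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\oo}{\omega^\omega}
\newcommand{\on}{\mathord{\upharpoonright}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
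\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\pr}{\mathfrak{pr}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}

\title[A short proof of Cicho\'n's maximum with $\E$]{A short proof of
Cicho\'n's maximum with cardinals of the closed null ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamazoe proved the consistency of
$\aleph_1<\add(\n)<\cov(\n)<\bb<\non(\E)<\non(\m)<\cov(\m)<\cov(\E)<\dd
<\non(\n)<\cof(\n)<2^{\aleph_0}$, where $\E$ is the $\sigma$-ideal generated
by the closed null sets. We give a short self-contained proof, for arbitrary
regular values and with the evasion numbers included. One limit lemma replaces
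three limit methods, and the right side of the diagram is separated by
prescribing twelve cofinalities of one elementary submodel.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The ideal $\E$}
We write $\E$ for the $\sigma$-ideal on $2^\omega$ generated by the closed sets
of measure zero. It is contained in both the meager ideal $\m$ and the null
ideal $\n$. By Bartoszy\'nski and Shelah \cite{BS92}, its additivity and
cofinality are those of $\m$. So $\non(\E)$ and $\cov(\E)$ are the only new
entries it contributes to Cicho\'n's diagram.

\subsection{Cicho\'n's maximum}
The independent entries of the diagram can be pairwise different. This was
shown from large cardinals by Goldstern, Kellner and Shelah \cite{GKS19}, and
without them by these authors and Mej\'ia \cite{GKMS22}. Yamazoe added the
evasion number in \cite{Yam25}, and $\non(\E)$ and $\cov(\E)$ in \cite{Yam24}.
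The later extension \cite{CGMY26} is built on the framework of his two papers.

\subsection{Main result}
We reprove the two main theorems of \cite{Yam24}.

\begin{teorema}\label{thmA}
Suppose that $\theta_1\le\dots\le\theta_{10}$ are uncountable regular
cardinals and $\theta_{10}\le\theta_\cc=\theta_\cc^{\aleph_0}$. Some ccc poset
forces that
\[
\add(\n),\ \cov(\n),\ \bb,\ \non(\E),\ \non(\m),\ \cov(\m),\ \cov(\E),\ \dd,\
\non(\n),\ \cof(\n)
\]
are $\theta_1,\dots,\theta_{10}$ respectively, and that
$2^{\aleph_0}=\theta_\cc$.
\end{teorema}

The second theorem also determines the evasion and prediction numbers, whose
definitions are recalled in Section \ref{sec_RS}.

\begin{teorema}\label{thmB}
Suppose that $\theta_1\le\dots\le\theta_{12}$ are uncountable regular
cardinals and $\theta_{12}\le\theta_\cc=\theta_\cc^{\aleph_0}$. Some ccc poset
forces $2^{\aleph_0}=\theta_\cc$ and
\begin{align*}
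\add(\n)&=\theta_1, & \cof(\n)&=\theta_{12},\\
\cov(\n)&=\theta_2, & \non(\n)&=\theta_{11},\\
\bb&=\theta_3, & \dd&=\theta_{10},\\
\ee=\ee^*&=\theta_4, & \pr=\pr^*&=\theta_9,\\
\ee_{ubd}=\non(\E)&=\theta_5, & \pr_{ubd}=\cov(\E)&=\theta_8,\\
\non(\m)&=\theta_6, & \cov(\m)&=\theta_7.
\end{align*}
\end{teorema}

To obtain Theorem \ref{thmA}, list its $\theta_3$ and $\theta_8$ twice and
apply Theorem \ref{thmB}.

\subsection{Methods}
As usual, a finite support iteration separates the left side of the diagram,
and a complete subposet of it separates both sides. In \cite{Yam24} the
iteration carries three kinds of limits (ultrafilter limits, closed ultrafilter
limits and limits for intervals). Each kind has its own guardrails and its own
increasing sequences of ultrafilters. The iteration is then rebuilt under
eventual GCH, the method of \cite{GKMS22} is applied, and GCH is removed by an
inner model argument of Glazer. We make four changes.

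\begin{enumerate}
\item To increase $\non(\m)$ we use eventually different forcing with slaloms
of polynomial width. It is plainly $\sigma$-centered, and its conditions can be
averaged by one counting argument (Lemma \ref{lem_avg}). It replaces the poset
$\mathbb{LE}$ of \cite{Yam24}.
\item There is one set of guardrails and one limit lemma (Main Lemma
\ref{lem_main}), and ultrafilters at different stages need not cohere. The lemma
keeps $\bb$ small when applied once, $\ee^*$ when applied repeatedly, and
$\non(\E)$ when applied to averages. Averaging takes place on one finite set of
coordinates, so no iteration theory for intervals or measures is needed.
\item The iteration uses consecutive successor cardinals. The right side then
depends only on the cofinalities of one submodel at these cardinals (Lemma
\ref{lem_N}), and GCH plays no role.
\item The final poset has size $\theta_\cc$. So we may arrange the cardinal
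arithmetic by a forcing that adds no $\theta_\cc$-sequences, and the poset still
lies in the ground model.
\end{enumerate}
Our limit lemma also avoids a property of prediction forcing which is used in
\cite{Yam24} and which fails as stated there (Proposition \ref{prop_PR}).

Much is inherited. Limits in eventually different forcing go back to Miller
\cite{Mil81}, and wider slaloms appear in \cite{KO14}. Guardrails and
ultrafilter limits along an iteration come from \cite{GMS16,GKS19}, with
precursors in \cite{She00}. The compatibility criterion in Main Lemma
\ref{lem_main} and the use of closed limits for $\ee^*$ come from \cite{Yam25}.
The limit of one sequence in prediction forcing is essentially that of Brendle
and Shelah \cite{BS96}. Averages are the pseudo-fusions of \cite{Mej24}, which
stem from \cite{KST19}. Their effect on $\non(\E)$ is from \cite{CMU24}, and
taking a limit of them is from \cite{Yam24}. The arguments for $\add(\n)$ and
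$\cov(\n)$ are finite versions of those in \cite{JS90,Kam89,Bre91}.
Intersecting with a submodel is the idea of \cite{GKMS22}, and models with
finitely many prescribed cofinalities are classical (cf.\ \cite{Bau91}). Item
(4) is an outer model version of Glazer's observation, as reported in
\cite{Yam24}.

Apart from textbook facts on forcing and on the classical posets, the only
result we quote without proof is Fact \ref{fac_Bar}.

\subsection{Structure of the paper}
Sections \ref{sec_RS} and \ref{sec_posets} fix the relational systems and the
iterands. Section \ref{sec_it} constructs the iteration, and Section
\ref{sec_sub} proves Theorem \ref{thmB}. Section \ref{sec_q} discusses
prediction forcing.

\section{Review of relational systems}\label{sec_RS}

A \emph{relational system} $\R$ has a set of \emph{challenges}, a set of
\emph{responses} and a relation $x\sqsubset y$, read ``$y$ meets $x$''. The
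least size of a set of challenges that no single response meets is $\bb(\R)$.
The least size of a set of responses that together meet all challenges is
$\dd(\R)$. We write $\R\preceq_T\R'$ if there are maps $\Phi_-,\Phi_+$ such that
$\Phi_-(x)\sqsubset'y'$ implies $x\sqsubset\Phi_+(y')$. In that case
$\bb(\R')\le\bb(\R)$ and $\dd(\R)\le\dd(\R')$.

A \emph{predictor} is a pair $(D,\pi)$ with $D\in[\omega]^\omega$ and
$\pi\colon\bigcup_{m\in D}\omega^m\to\omega$. It \emph{predicts} $x\in\oo$ if
$x(m)=\pi(x\on m)$ for almost all $m\in D$. Fix $b\in\oo$ with $b(m)\ge2^m$ for
all $m$.

\begin{dfn}\label{dfn_RS}
For $1\le i\le6$ the system $\R_i^-$ has challenges $x\in\oo$, and
$x\sqsubset y$ means that $x\sqsubset_n y$ for some $n$, as follows.
\begin{center}
\begin{tabular}{c|l|l}
$i$ & response $y$ & $x\sqsubset_n y$\\ \hline
1 & $y\in\prod_m[\omega]^{\le m}$ & $x(m)\in y(m)$ for all $m\ge n$\\
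2 & $y\in\oo$ with $y(m)<2^m$ & $x(m)\ne y(m)$ for all $m\ge n$\\
3 & $y\in\oo$ & $x(m)\le y(m)$ for all $m\ge n$\\
4 & a predictor $(D,\pi)$ & $x(m)\le\pi(x\on m)$ for all $m\in D\setminus n$\\
5 & closed null sets $C_0,C_1,\ldots\subseteq2^\omega$ & $(x\bmod 2)\in C_n$\\
6 & closed nowhere dense $C_0,C_1,\ldots\subseteq\oo$ & $x\in C_n$
\end{tabular}
\end{center}
The systems $\R_i^+$ are these.
\begin{itemize}
\item $\R_1^+=\R_1^-$ and $\R_3^+=\R_3^-$.
\item In $\R_2^+$, a point of $2^\omega$ meets a $G_\delta$ null set if it lies
outside the set.
\item In $\R_4^+$, a predictor meets $x\in\oo$ if it predicts $x$.
\item $\R_5^+$ depends on a parameter $g\in(\omega\setminus2)^\omega$. It is
$\R_4^+$ with the challenges restricted to $\prod_m g(m)$.
\item In $\R_6^+$, a pair $(D,y)\in[\omega]^\omega\times\prod_m b(m)$ meets
$x\in\prod_m b(m)$ if $x(m)\ne y(m)$ for almost all $m\in D$. This is the
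system $\mathbf{LE}_b$ of \cite{Yam24}.
\end{itemize}
\end{dfn}

We code challenges and responses by reals, so that all these systems are Borel.
By definition, the pair $(\bb(\R),\dd(\R))$ is $(\ee,\pr)$ for $\R_4^+$,
$(\ee^*,\pr^*)$ for $\R_4^-$ and $(\ee_g,\pr_g)$ for $\R_5^+$. Also
$\ee_{ubd}=\min_g\ee_g$ and $\pr_{ubd}=\sup_g\pr_g$. The pair is
$(\cov(\n),\non(\n))$ for $\R_2^+$, $(\bb,\dd)$ for $\R_3^\pm$,
$(\non(\E),\cov(\E))$ for $\R_5^-$ and $(\non(\m),\cov(\m))$ for $\R_6^-$.

\begin{fac}[Bartoszy\'nski; see {\cite[Section 5]{Bla10}}]\label{fac_Bar}
$\bb(\R_1^\pm)=\add(\n)$ and $\dd(\R_1^\pm)=\cof(\n)$.
\end{fac}

\begin{lem}\label{lem_Tukey}
$\R_i^-\preceq_T\R_i^+$ for every $i$ (and every $g$).
\end{lem}

\begin{proof}
For $i=1,3,4$ use the identity maps. For $i=2$, identify binary strings of
length $m$ with numbers below $2^m$. Send $x$ to the null set
$\{z:\exists^\infty m\ z\on m=x(m)\}$, and send $z$ to
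$\langle z\on m\rangle_m$. For $i=5$, send $x$ to $x\bmod2$, and send $(D,\pi)$
to the closed null sets
$C_n=\{z\in2^\omega:\forall m\in D\setminus n\ \ z(m)=\pi(z\on m)\}$. For $i=6$,
send $x$ to $\langle x(m)\bmod b(m)\rangle_m$, and send $(D,y)$ to the closed
nowhere dense sets
$C_n=\{x:\forall m\in D\setminus n\ \ (x(m)\bmod b(m))\ne y(m)\}$.
\end{proof}

\section{Posets with limits and averages}\label{sec_posets}

\subsection{The iterands}
Each poset $\br_i$ below comes with countably many non-empty subsets, called
\emph{pieces}, whose union is dense.

\begin{dfn}\label{dfn_posets}
\begin{enumerate}
\setcounter{enumi}{-1}
\item $\br_0=\omega^{<\omega}$ is Cohen forcing. Its pieces are the singletons.
\item $\br_1$ is localization forcing, the usual ccc poset adding an
$\R_1^+$-response that meets all old reals. It has a single piece.
\item $\br_2$ is random forcing with closed subsets of $2^\omega$ of positive
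measure. For $k\ge1$, the sets of measure at least $1/k$ form a piece.
\item $\br_3$ is Hechler forcing. The conditions with a given stem form a piece.
\item $\br_4=\prp$ is prediction forcing \cite{BS96}. Its conditions are tuples
$(\ell,d,\pi,F)$, where $d\subseteq\ell<\omega$, $\pi$ is a finite partial
function from $\bigcup_{m\in d}\omega^m$ to $\omega$, and $F\subseteq\oo$ is
finite. We let $(\ell',d',\pi',F')\le(\ell,d,\pi,F)$ if $\ell'\ge\ell$,
$d'\cap\ell=d$, $\pi'\supseteq\pi$, $F'\supseteq F$, and
\[
\pi'(f\on m)=f(m)\quad\text{for all }f\in F\text{ and }m\in d'\setminus d.
\]
A piece is obtained by fixing $\ell,d,\pi$ and a bound on $|F|$, and requiring
the members of $F$ to have distinct restrictions to $\ell$.
\item $\br_5=\prp_g$, for $g\in(\omega\setminus2)^\omega$, is defined in the
same way with $F\subseteq\prod_m g(m)$.
\item $\br_6=\Ep$ is the union of the pieces
\[
Q_{s,k}=\{(s,\varphi):\varphi\colon\omega\to[\omega]^{<\omega},\
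\forall m\ |\varphi(m)|\le(m+2)^k\}
\]
for $s\in\omega^{<\omega}$ and $k\ge1$. We let $(t,\psi)\le(s,\varphi)$ if
$t\supseteq s$, $\psi(m)\supseteq\varphi(m)$ for all $m$, and
$t(m)\notin\varphi(m)$ for $|s|\le m<|t|$.
\end{enumerate}
\end{dfn}

For $i\ge3$, every finite subset of a piece has a lower bound in $\br_i$. For
$i\ge4$, take the union of the last coordinates. So all these posets are ccc.

For $i\ge1$, a sufficiently generic filter on $\br_i$ yields an
$\R_i^+$-response. This response meets a challenge $x$ as soon as the filter
meets one more dense set, definable from $x$. For $i\le3$ this is standard. For
$i=4,5$, we can put $x$ into $F$, and we can add to $d$ any $m\ge\ell$ at which
the members of $F$ have distinct restrictions. The response is
$(\bigcup d,\bigcup\pi)$, with value $0$ where undefined. For $i=6$, let $e$ be
the union of the stems. We can put $x(m)$ into $\varphi(m)$ for all $m$. The set
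$D=\{m:e(m)<2^m\}$ is infinite by density, because $(m+2)^k<2^m$ for large $m$.
The response is $(D,y)$, where $y$ agrees with $e$ on $D$ and is $0$ elsewhere.

\subsection{Limits}
All ultrafilters are non-principal ultrafilters on $\omega$. ``For $U$-most
$n$'' means ``for all $n$ in some member of $U$''.

\begin{lem}\label{lem_lim}
Let $U$ be an ultrafilter and $i\in\{4,5,6\}$. To every sequence
$\bar q=\langle q_n\rangle_{n<\omega}$ lying in one piece of $\br_i$ we can
assign $\lim_U\bar q\in\br_i$ so that the following hold for each piece $Q$.
\begin{enumerate}
\item The limit of a constant sequence is its value.
\item If $i\ge5$ and $\bar q\in Q^\omega$, then $\lim_U\bar q\in Q$.
\item Let $J<\omega$, with $J=1$ if $i=4$. If $\bar q^j\in Q^\omega$ and
$r\le\lim_U\bar q^j$ for $j<J$, then $\{r\}\cup\{q^j_n:j<J\}$ has a lower bound
for $U$-most $n$.
\end{enumerate}
\end{lem}

\begin{proof}
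Let $i=6$ and $q_n=(s,\varphi_n)$. Put $\lim_U\bar q=(s,\varphi)$, where
$a\in\varphi(m)$ iff $a\in\varphi_n(m)$ for $U$-most $n$. Each finite subset of
$\varphi(m)$ is contained in some $\varphi_n(m)$, which gives (2). For (3), let
$r=(t,\psi)$. For $U$-most $n$ we have $t(m)\notin\varphi_n^j(m)$ for all $j<J$
and $|s|\le m<|t|$. Adding these $\varphi_n^j$ to $\psi$ gives a lower bound.

Let $i\in\{4,5\}$ and $q_n=(\ell,d,\pi,F_n)$. For $U$-most $n$ the sets $F_n$
have the same size $k$. List them lexicographically as $\{f_n^v:v<k\}$. Call $v$
\emph{stable} if, for each $m$, the restriction $f_n^v\on m$ is the same for
$U$-most $n$. In that case these restrictions converge to a function $f^v$. Let
$\ell^*\ge\ell$ be least such that, for each unstable $v$, the map
$n\mapsto f_n^v\on\ell^*$ is not constant on any member of $U$. Put
\[
\lim\nolimits_U\bar q=(\ell^*,d,\pi,\{f^v:v\text{ is stable}\}).
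\]
If $i=5$, every $v$ is stable and $\ell^*=\ell$, which gives (2).

For (3), let $r=(\ell',d',\pi',F')\le\lim_U\bar q$. For $U$-most $n$ we have:
\begin{itemize}
\item $f_n^v\on\ell'=f^v\on\ell'$ for every stable $v$;
\item $f_n^v\on\ell^*$ has no extension in $\dom(\pi')$ for every unstable $v$.
\end{itemize}
Fix such an $n$. Extend $\pi'$ to $\pi''$ by setting
$\pi''(f_n^v\on m)=f_n^v(m)$ for unstable $v$ and $m\in d'\setminus d$. Since
$m\ge\ell^*\ge\ell$, these arguments are new and pairwise distinct. Then
$(\ell',d',\pi'',F'\cup F_n)$ extends $r$ and $q_n$. If $i=5$ then $\pi''=\pi'$,
so we can add the sets $F_n^j$ for all $j<J$ at once.

In all cases (1) is clear from the definition.
\end{proof}

\subsection{Averages}

\begin{lem}\label{lem_avg}
Let $u<\omega$, $0<L<\omega$, and $q_l\in Q_{s,k}\subseteq\Ep$ for $l<L$. There
is $q\in Q_{s,k+u+2}$ such that every $r\le q$ has an extension which is below
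$q_l$ for all but at most $2^{-u}L$ indices $l$.
\end{lem}

We call $q$ a \emph{$u$-average} of the $q_l$. Its piece does not depend on $L$.

\begin{proof}
Write $q_l=(s,\varphi_l)$. Let $\varphi(m)$ be the set of numbers that lie in
$\varphi_l(m)$ for more than $2^{-u}(m+2)^{-2}L$ indices $l$. Since
$\sum_l|\varphi_l(m)|\le L(m+2)^k$, we get
$|\varphi(m)|\le2^u(m+2)^{k+2}\le(m+2)^{k+u+2}$. Put $q=(s,\varphi)$ and let
$(t,\psi)\le q$. The number of $l$ such that $t(m)\in\varphi_l(m)$ for some
$m\in[|s|,|t|)$ is at most $2^{-u}L\sum_m(m+2)^{-2}\le2^{-u}L$. Add all the
other $\varphi_l$ to $\psi$.
\end{proof}

\section{Iteration}\label{sec_it}

\begin{ass}\label{ass}
$\mu=\mu^{\aleph_0}$ is an infinite cardinal, $\kappa_j=\mu^{+j}$ for
$0\le j\le12$, and $\lambda=\kappa_{12}$ satisfies
$2^{\mu^+}=\lambda^{<\lambda}=\lambda$.
\end{ass}

This assumption is in force until the last step of Theorem \ref{thm_fin}. By
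Hausdorff's formula, $\kappa_j^{\aleph_0}=\kappa_j$. Put $\nu_0=\mu$ and
$\nu_i=\kappa_{2i-2}$ for $1\le i\le6$. Fix a large regular $\chi$. A model is
\emph{$\sigma$-closed} if it contains all its countable subsets.

\begin{fac}[\cite{EK65}]\label{fac_EK}
There is a set $H$ of at most $\nu_4$ functions $\lambda\to\nu_4$ such that
every countable partial function from $\lambda$ to $\nu_4$ extends to a member
of $H$.
\end{fac}

\begin{proof}
Identify $\lambda$ with a set of functions $\nu_4\to2$. Take all maps
$\xi\mapsto f(\xi\on a)$, where $a\subseteq\nu_4$ is countable and
$f\colon2^a\to\nu_4$ vanishes outside a countable set.
\end{proof}

The members of $H$ are the \emph{guardrails}.

\subsection{Construction}
The \emph{type} of $\xi<\lambda$ is the number $i(\xi)<7$ such that
$\xi=7\cdot\eta+i(\xi)$ for some $\eta$. We define sets $X_\xi$ of names by
recursion. The poset $\p_\gamma$ consists of the finite functions $p$ with
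$\dom(p)\subseteq\gamma$ and $p(\xi)\in X_\xi$. We let $p'\le p$ if
$\dom(p')\supseteq\dom(p)$ and $p'\on\xi\Vdash p'(\xi)\le p(\xi)$ for all
$\xi\in\dom(p)$. Put $\p=\p_\lambda$.

\begin{con}\label{con}
At a stage $\xi$ of type $i$ we do the following.
\begin{enumerate}
\item For each $h\in H$, choose a $\p_\xi$-name $\dot U^h_\xi$ for an
ultrafilter satisfying requirement $(*)_\xi$ below. This requirement refers only
to earlier stages.
\item Bookkeeping gives a set $A_\xi$ of at most $\nu_i$ nice $\p_\xi$-names for
reals. If $i=5$, it also gives a name $\dot g_\xi$ for the parameter of $\br_5$.
\item Choose a $\sigma$-closed $M_\xi\preccurlyeq H_\chi$ of size $\nu_i$. It
should contain $\p_\xi$ and the names from (2), and, if $i\ge4$, all the names
$\dot U^h_\xi$. Let $X_\xi$ be the set of $\p_\xi$-names in $M_\xi$ that are
forced to be in $\br_i$. The iterand $\q_\xi$ is the set of their values, that
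is, $\br_i\cap M_\xi[G_\xi]$.
\item A name in $X_\xi$ has \emph{shape} $a$ if it is forced to lie in the piece
with index $a$. A \emph{rail} at $\xi$ is a sequence
$\langle K_n\rangle_{n<\omega}$ of subsets of $X_\xi$ of the following form:
\begin{itemize}
\item if $i\le3$, then $K_n=\{\dot q\}$ for one fixed $\dot q$;
\item if $i=4$, then $K_n=\{\dot q_n\}$, where the $\dot q_n$ have a common
shape;
\item if $i\ge5$, then $K_n$ is the set of all names of one fixed shape.
\end{itemize}
There are at most $\nu_4^{\aleph_0}=\nu_4$ rails. Enumerate them by $\nu_4$,
allowing repetitions. For $h\in H$, let $\langle K^h_n(\xi)\rangle_n$ be the
rail with number $h(\xi)$.
\end{enumerate}
Since $\lambda^{<\lambda}=\lambda$, we can arrange the bookkeeping so that, for
each $i\ge1$, every set of at most $\nu_i$ nice $\p$-names for reals is $A_\xi$
for some $\xi$ of type $i$. For $i=5$, we arrange this together with any
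prescribed nice name $\dot g$.
\end{con}

We use some standard consequences of
$M_\xi[G_\xi]\preccurlyeq H_\chi^{V[G_\xi]}$. A finite subset of $\q_\xi$ with a
lower bound in $\br_i$ has one in $\q_\xi$. Hence $\q_\xi$ is ccc, and so is
$\p$, which is dense in the finite support iteration of the $\q_\xi$. Every
dense subset of $\br_i$ belonging to $M_\xi[G_\xi]$ has dense intersection with
$\q_\xi$. Since $M_\xi$ is $\sigma$-closed and elementary, lower bounds,
averages and $\dot U^h_\xi$-limits of names from $X_\xi$ have names in $X_\xi$
whenever they are forced to exist.

A condition $p$ is \emph{determined} if every $p(\xi)$ has a shape. By induction
on the length, the determined conditions are dense. At a successor step, extend
the last value into some piece, decide which piece, and replace the name by a
fixed member of that piece wherever the decision fails. For $\beta$ of type $0$,
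let $\dot c_\beta$ name the Cohen real added at $\beta$.

\subsection{Limits in the iteration}

\begin{dfn}
A sequence $\bar p=\langle p_n\rangle_{n<\omega}$ in $\p_\gamma$ \emph{follows}
$h\in H$ if the domains form a $\Delta$-system, with root $\nabla(\bar p)$, and
$p_n(\xi)\in K^h_n(\xi)$ whenever $\xi\in\dom(p_n)$.

Its limit $\lim^h\bar p$ is the condition with domain $\nabla(\bar p)$ defined
as follows. If $\langle p_n(\xi)\rangle_n$ is constant, the value at $\xi$ is
that constant. Otherwise $i(\xi)\ge4$, and the value is a name in $X_\xi$ for
$\lim_{\dot U^h_\xi}\langle p_n(\xi)\rangle_n$. We choose this name depending
only on $h$, $\xi$ and $\langle p_n(\xi)\rangle_n$.
\end{dfn}

The requirement in Construction \ref{con} is that, for every sequence $\bar p$
in $\p_\gamma$ that follows $h$,
\begin{equation*}
\lim\nolimits^h\bar p\Vdash\{n:p_n\in\dot G_\gamma\}\in\dot U^h_\gamma.
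\tag*{$(*)_\gamma$}
\end{equation*}
The next lemma shows that the recursion never stops.

\begin{mainlem}\label{lem_main}
Let $\gamma\le\lambda$, and suppose that all stages below $\gamma$ have been
constructed. For each $h\in H$ there is a name $\dot U^h_\gamma$ for an
ultrafilter satisfying $(*)_\gamma$.
\end{mainlem}

\begin{proof}
Let $\bar p^0,\dots,\bar p^{J-1}$ follow $h$, and let $r\in\p_\gamma$ extend all
their limits. We show that, for infinitely many $n$, the conditions
$r,p_n^0,\dots,p_n^{J-1}$ have a common extension. This suffices. By density, in
every generic extension, any finitely many of the sets $\{n:p_n\in G_\gamma\}$
with $\lim^h\bar p\in G_\gamma$ then have infinite intersection. So some
ultrafilter contains all these sets.

Let $\xi=\max\dom(r)$. (If $r$ is empty, only the last paragraph of the proof is
needed.) Work in $V[G_\xi]$, where $r\on\xi\in G_\xi$, and let $U$ be the value
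of $\dot U^h_\xi$. The sequences $\langle p_n^j\on\xi\rangle_n$ follow $h$, and
their limits lie in $G_\xi$. By $(*)_\xi$, for $U$-most $n$ we have
$p_n^j\on\xi\in G_\xi$ for all $j$.

Next consider coordinate $\xi$. If $\xi\notin\nabla(\bar p^j)$, then
$\xi\in\dom(p_n^j)$ for at most one $n$, which we discard. For the remaining
$j$, the conditions $r(\xi)$ and $p_n^j(\xi)$ have a common lower bound for
$U$-most $n$:
\begin{itemize}
\item if $i(\xi)\le3$, then $r(\xi)$ is such a bound;
\item if $i(\xi)=4$, these $j$ all give the same sequence at $\xi$, and Lemma
\ref{lem_lim}(3) applies with $J=1$;
\item if $i(\xi)\ge5$, the sequences lie in one piece, and Lemma
\ref{lem_lim}(3) applies again.
\end{itemize}
Hence, for infinitely many $n$, some $r'\in\p_{\xi+1}$ extends $r$ and all
$p_n^j\on(\xi+1)$.

Fix such $n$ and $r'$. At any later coordinate $\eta$, those $p_n^j(\eta)$ that
are defined belong to $K^h_n(\eta)$. So they are equal, or they lie in one
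centered piece. In both cases a name in $X_\eta$ is forced to be below all of
them. Adding these finitely many names to $r'$ gives the common extension.
\end{proof}

From now on we use guardrails and ultrafilters only through the following
corollary.

\begin{cor}\label{cor_lim}
Let $p_n\in\p$ ($n<\omega$) be determined conditions whose domains form a
$\Delta$-system with root $\nabla$. Suppose that, for each $\xi\in\nabla$, the
names $p_n(\xi)$ have a common shape $a_\xi$, and that they are equal if
$i(\xi)\le3$. Then some $q$ with domain $\nabla$ forces that $p_n\in\dot G$ for
infinitely many $n$. Moreover, $q(\xi)=p_0(\xi)$ if $\langle p_n(\xi)\rangle_n$
is constant, and $q(\xi)$ has shape $a_\xi$ if $i(\xi)\ge5$.
\end{cor}

\begin{proof}
At each of the countably many $\xi\in\bigcup_n\dom(p_n)$ there is a rail with
$p_n(\xi)\in K_n$ whenever $p_n(\xi)$ is defined. By Fact \ref{fac_EK}, $\bar p$
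follows some $h\in H$. Put $q=\lim^h\bar p$, and use $(*)_\lambda$ and Lemma
\ref{lem_lim}(2).
\end{proof}

\subsection{Application to the left side}

\begin{thm}\label{thm_left}
Let $1\le i\le6$.
\begin{enumerate}
\item Let $A$ be a set of at most $\nu_i$ nice $\p$-names for reals, and, if
$i=5$, let a nice name for $g$ be given. Then some nice name for an
$\R_i^+$-response is forced to meet every challenge named in $A$.
\item Let $\kappa$ be regular with $\nu_i<\kappa\le\lambda$, and let $\dot y$ be
a name for an $\R_i^-$-response. Then $\Vdash\dot c_\beta\not\sqsubset\dot y$
for all sufficiently large $\beta<\kappa$ of type $0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take the response added at a stage $\xi$ of type $i$ with $A_\xi=A$ (and the
given parameter). The relevant dense sets belong to $M_\xi[G_\xi]$.

(2) Suppose not. For $\kappa$ many $\beta$ of type $0$, choose $n_\beta$ and a
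determined $p_\beta\Vdash\dot c_\beta\sqsubset_{n_\beta}\dot y$. We may assume
that $p_\beta(\beta)$ is a string of length at least $n_\beta$. Recall that
$|X_\xi|\le\nu_i<\kappa$ when $i(\xi)\le i$. So the $\Delta$-system lemma and
the pigeonhole principle give an infinite set $B$ of these $\beta$ on which:
\begin{itemize}
\item the domains form a $\Delta$-system whose root $\nabla$ is disjoint from
$B$;
\item $n_\beta=n^*$ and $p_\beta(\beta)=s$ are constant;
\item for $\xi\in\nabla$, the names $p_\beta(\xi)$ have a common shape $a_\xi$;
\item for $\xi\in\nabla$ with $i(\xi)\le i$, they all equal one name
$\dot q_\xi$.
\end{itemize}
Put $m=|s|\ge n^*$, and fix distinct $\beta_0,\beta_1,\ldots\in B$. Let $\dot T$
name the tree of initial segments of those $x$ with $x\sqsubset_{n^*}\dot y$.
For $t\supseteq s$, let $p_n^t$ be $p_{\beta_n}$ with its value at $\beta_n$
replaced by $t$. This does not change the domain or the values on $\nabla$, and
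\begin{equation}\label{eq_T}
p_n^t\Vdash t\in\dot T.
\end{equation}

\emph{Cases $i=1,2$.} If $i=1$, let $k$ be the product of the numbers $k_\xi$
for $\xi\in\nabla$ of type $2$, where $a_\xi$ is the piece ``measure at least
$1/k_\xi$''. If $i=2$, let $k=1$. We claim that, for any $L$, at least $L/k$ of
the conditions $p_l^{s^\frown l}$ ($l<L$) have a common extension.

Build the extension by going through the union of their domains in increasing
order, keeping a set of surviving indices. No index is lost at a coordinate
outside $\nabla$, or where the values are equal or lie in a centered piece. This
leaves only the coordinates $\xi\in\nabla$ of type $2$ when $i=1$. Among
finitely many sets of measure at least $1/k_\xi$, a proportion of at least
$1/k_\xi$ have an intersection of positive measure, as one sees by integrating
the sum of their indicator functions. Extend the part already built to decide
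which indices these are, and keep them. This proves the claim.

For $i=1$ take $L=(m+1)k$. By \eqref{eq_T}, the extension forces
$|\dot y(m)|>m$. For $i=2$ take $L=2^m$. The extension forces $\dot y(m)\ne l$
for all $l<2^m$. Both are impossible.

\emph{Case $i=3$.} Apply Corollary \ref{cor_lim} to
$\langle p_n^{s^\frown n}\rangle_n$. We get a condition forcing
$\dot y(m)\ge n$ for infinitely many $n$, which is impossible.

Now assume $i\ge4$. Let $Z$ be the set of conditions $q$ with domain $\nabla$
such that $q(\xi)=\dot q_\xi$ if $i(\xi)\le i$, and $q(\xi)$ has shape $a_\xi$
otherwise. The latter coordinates have type at least $5$. So Corollary
\ref{cor_lim} gives:
\begin{itemize}
\item[(Z1)] for each $t\supseteq s$, some $q_t\in Z$ forces $t\in\dot T$ (apply
it to $\langle p_n^t\rangle_n$);
\item[(Z2)] for each sequence in $Z$, some member of $Z$ forces that its $n$th
term is in $\dot G$ for infinitely many $n$.
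\end{itemize}

\emph{Case $i=4$.} Write $\dot y=(\dot D,\dot\pi)$. We show by induction on $k$
that, for every $t\supseteq s$, some member of $Z$ forces
\[
t\in\dot T\quad\text{and}\quad\dot D\cap[|t|,|t|+k)=\emptyset.
\]
For $k=0$ this is (Z1). For $k+1$, apply (Z2) to the conditions obtained for $k$
and $t^\frown n$ ($n<\omega$). The result forces
$\dot D\cap[|t|+1,|t|+k+1)=\emptyset$, and that $t$ has infinitely many
immediate successors in $\dot T$. The latter implies $t\in\dot T$. It also
implies $|t|\notin\dot D$, since otherwise $\dot\pi(t)$ would bound these
successors. This completes the induction. Now apply (Z2) to the conditions
obtained for $t=s$ and $k=0,1,\ldots$. The result forces $\dot D\subseteq m$, a
contradiction.

\emph{Case $i=5$.} Write $\dot y=\langle\dot C_n\rangle_n$, and fix $u$ with
$2^u\ge2|\nabla|$. For each $k$, define $r_k$ with domain $\nabla$ as follows.
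If $i(\xi)\le5$, let $r_k(\xi)=\dot q_\xi$. If $i(\xi)=6$, let $r_k(\xi)$ name a
$u$-average of the conditions $q_{s^\frown\sigma}(\xi)$, where $\sigma$ ranges
over the binary strings of length $k$.

A condition is in $\dot G$ iff each of its values is in the generic filter at
that coordinate. By Lemma \ref{lem_avg}, $r_k$ forces that each coordinate
excludes at most a proportion $2^{-u}$ of the strings $\sigma$. So $r_k$ forces
$q_{s^\frown\sigma}\in\dot G$, and hence $s^\frown\sigma\in\dot T$, for at least
half of them.

The shapes of the $r_k(\xi)$ do not depend on $k$. By Corollary \ref{cor_lim},
some condition forces that infinitely many $r_k$ are in $\dot G$. It thus
forces that, for infinitely many $k$, the set $\dot C_{n^*}$ meets at least
$2^{k-1}$ of the basic open sets of level $m+k$. Since $\dot C_{n^*}$ is closed,
its measure is at least $2^{-m-1}$, a contradiction.

\emph{Case $i=6$.} Here $Z$ has a single element. By (Z1), it forces that every
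$t\supseteq s$ is in $\dot T$. So it forces that $\dot C_{n^*}$ is somewhere
dense, a contradiction.
\end{proof}

\section{Separation of the right side}\label{sec_sub}

\begin{lem}\label{lem_N}
Let $\tau_1,\dots,\tau_{12}\le\mu$ be uncountable regular cardinals. Let
$w,X\in H_\chi$ with $0<|X|\le\lambda$. There is a $\sigma$-closed
$N\preccurlyeq H_\chi$ of size $\mu$, with $\mu\cup\{\mu,w,X\}\subseteq N$, such
that the following hold for $1\le j\le12$.
\begin{enumerate}
\item $N\cap\kappa_j$ has a cofinal subset $E_j$ of order type $\tau_j$.
\item There is a family $\mathcal A_j\subseteq N$ of at most
$\max\{\tau_j,\dots,\tau_{12}\}$ subsets of $X$, each of size at most
$\kappa_{j-1}$, such that every subset of $X\cap N$ of size less than
$\min\{\tau_j,\dots,\tau_{12}\}$ is contained in one of them.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N_{13}=H_\chi$. We define $N_j$ and $E_j$ for $j=12,\dots,1$. Suppose that
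$N_{j+1}$ is $\sigma$-closed and includes
$\kappa_j\cup\{\mu,w,X\}\cup\bigcup_{j'>j}E_{j'}$. Build an increasing chain
$\langle N^\alpha:\alpha<\tau_j\rangle$ of $\sigma$-closed elementary submodels
of $N_{j+1}$, each of size $\kappa_{j-1}$, such that
\[
\kappa_{j-1}\cup\{\mu,w,X\}\cup\bigcup_{j'>j}E_{j'}\subseteq N^0
\quad\text{and}\quad
\delta_\alpha:=\sup(N^\alpha\cap\kappa_j)\in N^{\alpha+1}.
\]
This is possible because $\kappa_{j-1}^{\aleph_0}=\kappa_{j-1}$. Let $N_j$ be
the union of the chain, and let $E_j=\{\delta_\alpha:\alpha<\tau_j\}$. The model
$N_j$ is $\sigma$-closed, as $\tau_j$ is regular and uncountable. Put $N=N_1$.
Then $E_j\subseteq N\subseteq N_j$, which gives (1).

For (2), start with $\mathcal A_{13}=\{X\}$. Given $\mathcal A_{j+1}$, choose
for each of its members $A$ a surjection $e_A\colon\kappa_j\to A$ in $N$. Put
\[
\mathcal A_j=\{e_A[\delta]:A\in\mathcal A_{j+1},\ \delta\in E_j\}.
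\]
The bounds on the sizes are clear. Let $Y\subseteq X\cap N$ have size less than
$\min\{\tau_j,\dots,\tau_{12}\}$. By induction, $Y\subseteq A$ for some
$A\in\mathcal A_{j+1}$. By elementarity, each point of $Y$ has an
$e_A$-preimage in $N\cap\kappa_j$. Since $|Y|<\tau_j$, some $\delta\in E_j$
bounds these preimages, and then $Y\subseteq e_A[\delta]$.
\end{proof}

The following theorem, which needs no assumption on cardinal arithmetic beyond
its hypotheses, implies Theorem \ref{thmB} by Section \ref{sec_RS}.

\begin{thm}\label{thm_fin}
Let $\theta_1,\dots,\theta_{12},\theta_\cc$ be as in Theorem \ref{thmB}. Some
ccc poset of size $\theta_\cc$ forces $2^{\aleph_0}=\theta_\cc$,
$\bb(\R_i^\pm)=\theta_i$ and $\dd(\R_i^\pm)=\theta_{13-i}$ for $1\le i\le6$ and
for every parameter $g$ in the extension.
\end{thm}

\begin{proof}
Put $\mu=\theta_\cc$, and first suppose that Assumption \ref{ass} holds. Let $X$
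be the set of nice $\p$-names for reals, and let $w$ consist of $\p$, $b$ and
the sequence of the $\dot c_\beta$. Apply Lemma \ref{lem_N} with
\[
\tau_{2i-1}=\theta_i,\qquad\tau_{2i}=\theta_{13-i}\qquad(1\le i\le6),
\]
and put $\p'=\p\cap N$.

By elementarity, conditions of $\p'$ that are compatible in $\p$ are compatible
in $\p'$. So every maximal antichain of $\p'$ is countable, belongs to $N$, and
is maximal in $\p$. Thus $\p'$ is a ccc complete subposet of $\p$. Its nice
names for reals are exactly the members of $X\cap N$. A Borel statement about
such names that is forced by $\p$ is also forced by $\p'$. Since
$|\p'|=\mu=\mu^{\aleph_0}$, and $\p'$ adds the distinct reals $c_\beta$ for
$\beta<\mu$ of type $0$, it forces $2^{\aleph_0}=\mu$.

\emph{The systems $\R_i^+$.} The cardinals $\tau_{2i-1},\dots,\tau_{12}$ have
minimum $\theta_i$ and maximum $\theta_{13-i}$. If $i=5$, fix a nice name in $N$
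for $g$. Each $A\in\mathcal A_{2i-1}$ has size at most $\kappa_{2i-2}=\nu_i$. By
Theorem \ref{thm_left}(1) and elementarity, some $\dot y_A\in X\cap N$ names a
response meeting every challenge named in $A$. In a $\p'$-extension, any set of
fewer than $\theta_i$ challenges is named by a ground model subset of $X\cap N$
of size less than $\theta_i$. By Lemma \ref{lem_N}(2), a single $y_A$ meets all
of them. Hence
\[
\bb(\R_i^+)\ge\theta_i\quad\text{and}\quad
\dd(\R_i^+)\le|\mathcal A_{2i-1}|\le\theta_{13-i}.
\]

\emph{The systems $\R_i^-$.} Let $j\in\{2i-1,2i\}$, so that $\kappa_j>\nu_i$. If
$\dot y\in X\cap N$ names a response, then by elementarity the bound in Theorem
\ref{thm_left}(2) for $\kappa=\kappa_j$ can be found in $N\cap\kappa_j$. So in a
$\p'$-extension, each response meets only boundedly many terms of the sequence
$\langle c_{7\cdot\delta}:\delta\in E_j\rangle$. This sequence has regular
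length $\tau_j$, so $\bb(\R_i^-)\le\tau_j\le\dd(\R_i^-)$. The two values of $j$
give
\[
\bb(\R_i^-)\le\theta_i\quad\text{and}\quad\dd(\R_i^-)\ge\theta_{13-i}.
\]
Lemma \ref{lem_Tukey} turns the four displayed bounds into the required
equalities.

\emph{Removing Assumption \ref{ass}.} Over $V$, add $(2^\mu)^{+12}$ Cohen
subsets of $\mu^+$. This forcing is $(2^\mu)^+$-cc, so in the extension
$2^{\mu^+}\ge\lambda$, where $\lambda$ is the $\mu^{+12}$ of that extension.
Next add one Cohen subset of $\lambda$. This adds no sequences of length less
than $\lambda$, and it collapses $2^{<\lambda}$ to $\lambda$. The resulting
model $W$ satisfies Assumption \ref{ass} and has no new $\mu$-sequences of
elements of $V$. In particular, the hypotheses on the $\theta$'s still hold in
$W$.

Construct $\p'$ in $W$, and replace it by a copy with underlying set $\mu$. Then
$\p'\in V$, and it is ccc there. Let $G$ be $\p'$-generic over $W$. Every
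$\mu$-sequence of reals in $W[G]$ comes from a $\mu$-sequence of nice names,
which lies in $V$. Since $2^{\aleph_0}=\mu$ in $W[G]$, the models $V[G]$ and
$W[G]$ have the same reals and the same sets of reals, with the same
cardinalities. So all the invariants have the same values in both. As $G$ may
contain any given condition, $\p'$ forces these values over $V$.
\end{proof}

\section{Question and Discussion}\label{sec_q}

A rail of type $4$ prescribes a whole sequence of conditions, so Lemma
\ref{lem_lim}(3) is needed for $\prp$ only with $J=1$. This restriction is
necessary. Following \cite{Yam24}, call $Q\subseteq\prp$ \emph{$U$-lim-linked}
if there are a map $\lim\colon Q^\omega\to\prp$ and one name $\dot U'$ for an
ultrafilter extending $U$ such that
$\lim\bar q\Vdash\{n:q_n\in\dot G\}\in\dot U'$ for all $\bar q\in Q^\omega$.

\begin{prop}\label{prop_PR}
For no ultrafilter $U$ is $\prp$ a countable union of $U$-lim-linked sets.
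\end{prop}

\begin{proof}
Suppose it is. Let $q_f=(0,\emptyset,\emptyset,\{f\})$, and let $\dot D$ name
the infinite set of the generic predictor. By the Baire category theorem, some
$U$-lim-linked $Q$ contains $q_f$ for a set of $f$ that is dense in some basic
open set $[s]$. Fix an uncountable family $\mathcal F\subseteq\oo$ of pairwise
eventually different functions. For each $z=\langle z_m:m\ge|s|\rangle$ with
values in $\mathcal F$, choose $\bar q^z=\langle q_{f_n}\rangle_n\in Q^\omega$
such that $s\subseteq f_n$ and $f_n(m)=z_m(n)$ for $|s|\le m<n$.

Suppose that $z$ and $z'$ first differ at $m$. Then the corresponding $f_n$ and
$f_n'$ first differ at $m$ for almost all $n$. A condition below both limits
forces that $q_{f_n},q_{f_n'}\in\dot G$ for infinitely many $n$. So it forces
$m\notin\dot D$.

Fix $z\on m$. By the ccc, there are only countably many values $z_m$ for which
some continuation $z$ has a limit with an extension forcing $m\in\dot D$. Choose
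each $z_m$ outside this countable set, by recursion on $m$. Then
$\lim\bar q^z\Vdash\dot D\subseteq|s|$, a contradiction.
\end{proof}

The proof applies without change to the presentation of $\prp$ in \cite{Yam24}.
It therefore contradicts the case $g\equiv\omega$ of \cite[Corollary
3.34]{Yam25} as quoted in \cite[Section 3]{Yam24}, where it is used to keep
$\bb$ small at the stages that force with $\prp$. The case of finite-valued $g$
is unaffected, and so is the statement of Theorem \ref{thmB}, as we have seen.

\begin{que}
Can Theorem \ref{thm_left} be proved for some iteration that uses no guardrails?
They are the only reason for requiring $\lambda\le2^{\nu_4}$.
\end{que}

\end{document}
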